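\documentclass[reprint,onecolumn,eqsecnum,nofootinbib,aps,prd,notitlepage,amsmath,amssymb]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title{Separable Hilbert space for full loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrating the superselection sectors of a polymer system against a Lebesgue measure gives a separable Hilbert space. The same has been proposed for full loop quantum gravity, with embedded graphs as sectors, but the measure has been missing. We determine when it exists. On piecewise analytic graphs no choice of measure allows the diffeomorphisms to act. On $C^r$ graphs the $C^s$ diffeomorphisms, $s\geq r$, can act if and only if $r<s$. For every finite $k\geq1$ we construct a background independent measure class on $C^k$ graphs. On the resulting separable space the diffeomorphism constraint is self-adjoint, the area has discrete spectrum, and the volume and the graph preserving Hamiltonians keep their spectra exactly. The construction extends to Thiemann's regulated graph changing Euclidean constraint.
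\end{abstract}

\maketitle

\section{Introduction and preliminary remarks}

Loop quantum gravity (LQG) describes quantum geometry by spin networks embedded in a three-manifold \cite{thiemann,status}. States on different graphs are orthogonal, and this has two well known consequences. The kinematical Hilbert space is not separable, and the diffeomorphisms act discontinuously, so that the diffeomorphism constraint does not exist as an operator. Non-separability persists after the diffeomorphisms are factored out, because vertices of high valence carry continuous moduli \cite{grot}.

Several remedies are available. The moduli can be removed by passing to piecewise linear structures \cite{zapata} or by enlarging the gauge group \cite{fairbairn}. One can treat one separable moduli sector at a time \cite{qsd8}, or replace embedded graphs by abstract ones \cite{aqg,coarse}. One can also leave the loop representation in favor of a Fock representation \cite{fock}.

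Barbero, Paw{\l}owski and Villase\~nor \cite{bpv}, building on \cite{kp}, took another route. They replaced the direct sum of the sectors of the polymer harmonic oscillator by a direct integral, which is separable and retains the energy bands. They suggested doing the same in full LQG and left two steps open. The first is to find a measure on the embedded graphs, for which they expected no serious obstacle. The second, which they expected to be much harder, is to find an integral structure inside the sectors of a graph changing Hamiltonian. The proposal is discussed further in \cite{paw}, and it has recently been tested in loop quantum cosmology \cite{kozicki}. To our knowledge neither step has been carried out.

The purpose of this article is to settle both. We first show that the proposal fails for the graphs for which it was made: no integral over piecewise analytic graphs is diffeomorphism covariant (Theorem~\ref{t:sharp}). It succeeds as soon as the graphs have one derivative fewer than the diffeomorphisms (Theorem~\ref{t:main}). We then prove that the spectra of the graph preserving operators survive (Theorem~\ref{t:spec}), and we build the internal integral structure for the graph changing case (Theorem~\ref{t:change}).

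\section{Loop quantum gravity on embedded graphs}

Let $\Sigma$ be a connected, oriented, analytic three-manifold. For $1\leq r\leq\infty$, an \emph{arc} of class $C^r$ is a $C^r$ embedding $c:[0,1]\to\Sigma$, and an \emph{edge} is the image of an arc. A \emph{graph} $\gamma$ is a finite set of edges that meet only at common end points, and $|\gamma|$ is their union. We write $\Gamma_r$ for the set of graphs with $C^r$ edges, including the empty graph, and $\Gamma_\omega\subset\Gamma_1$ for those with piecewise analytic edges.

The \emph{type} $\tau$ of a graph with numbered and oriented edges consists of its abstract graph and, for each triple of half-edges at a vertex, the sign ($0$ or $\pm1$) of the determinant of their outgoing tangents. There are countably many types.

The sector $\Hil_\gamma$ is the closed span of the gauge invariant $SU(2)$ spin networks on $\gamma$ with all spins non-zero. It depends only on the abstract graph, and $\Hil_\emptyset=\mathbb{C}$ is the vacuum. A diffeomorphism $\phi$ induces a unitary relabelling $u_\phi:\Hil_\gamma\to\Hil_{\phi\gamma}$. Up to the usual identification of redundant bivalent vertices, the standard gauge invariant Hilbert space is
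\begin{equation}\label{e:disc}
\Hil=\bigoplus_{\gamma\in\Gamma_\omega}\Hil_\gamma .
\end{equation}

A graph is a finite set of compact sets, so the Hausdorff metric, used twice, gives $\Gamma_r$ and $\Gamma_\omega$ countably generated Borel structures. The parametrized $C^r$ graphs form a Polish space that maps continuously onto $\Gamma_r$. By Lusin's separation theorem \cite{kechris}, a function on $\Gamma_r$ is therefore Borel whenever its pull-back is. Borel linear orderings of the points and of the compact subsets of $\Sigma$ number and orient the edges of each graph, which makes $\gamma\mapsto\Hil_\gamma$ a measurable field. Every $\sigma$-finite measure $\mu$ on graphs then defines a \emph{separable} space
\begin{equation}\label{e:int}
\bar\Hil=\int^\oplus\Hil_\gamma\,\rd\mu(\gamma),\qquad
\langle\Psi|\Psi'\rangle=\int\langle\Psi(\gamma)|\Psi'(\gamma)\rangle\,\rd\mu(\gamma).
\end{equation}
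We call it \emph{non-trivial} if it contains a non-zero vector orthogonal to the vacuum.

Separability is thus easy, and the real question is which measure to use. We write $\mu\sim\mu'$ for measures with the same null sets, and call $\mu$ \emph{quasi-invariant} under $\phi$ if $\phi_*\mu\sim\mu$. For the oscillator the sectors form a circle, and the Lebesgue class is the only one that is quasi-invariant under all its rotations. In LQG the corresponding role is played by the diffeomorphisms.

The least one can ask is that they act on the geometry. For an open set $O\subset\Sigma$, let $\Pi(O)$ multiply by the indicator of the graphs that miss $O$. It projects onto the states in which all surfaces inside $O$ have zero area. We say that $\phi$ is \emph{implemented} on $\bar\Hil$ if some unitary $U$ satisfies
\begin{equation}\label{e:impl}
U\,\Pi(O)\,U^{-1}=\Pi(\phi O)\quad\text{for all open }O .
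\end{equation}

\begin{theorem}\label{t:sharp}
(a) Let $1\leq r\leq s\leq\infty$. A non-trivial space \eqref{e:int} over $\Gamma_r$ on which all compactly supported $C^s$ diffeomorphisms are implemented exists if and only if $r<s$.

(b) For any finite $m\geq1$, there is no non-trivial space \eqref{e:int} over $\Gamma_\omega$ on which all compactly supported semianalytic diffeomorphisms of class $C^m$ are implemented.
\end{theorem}

\begin{proof}
Existence for $r<s$ follows from Theorem~\ref{t:main} below, with $k=r$. Here we prove the two negative statements. Discard the graphs with $\Hil_\gamma=0$, and replace $\mu$ by an equivalent finite measure.

If \eqref{e:impl} holds, the sets $\mathcal{B}$ with $U1_{\mathcal B}U^{-1}=1_{\phi\mathcal B}$ form a $\sigma$-algebra. It contains the sets $\{|\gamma|\cap O=\emptyset\}$, hence every set defined by a Borel condition on $|\gamma|$. For all such sets,
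\begin{equation}\label{e:null}
\mu(\mathcal B)>0\ \Longrightarrow\ \mu(\phi\mathcal B)>0 .
\end{equation}

Given an analytic chart containing the cube $Q=[-3,3]^3$, let $\mathcal B_a$ be the set of graphs such that
\[
|\gamma|\cap Q=\{(x,f(x),g(x)):|x|\leq3\},\qquad f,g\in C^r,\quad |f|,|g|<a .
\]
By the Lusin--Souslin theorem \cite{kechris}, $\mathcal B_a$ is Borel and $f\in C^r[-3,3]$ is a Borel function of $|\gamma|$. Near an interior point of an edge, one coordinate of any chart is a parameter along the edge. A small rational box that is short in that direction can be rescaled to $Q$ so that $\gamma\in\mathcal B_1$. Countably many choices of $Q$ thus cover all non-empty graphs, and we fix one with $\mu(\mathcal B_1)>0$.

Let $\chi(y,z)$ be a cutoff supported in $(-2,2)^2$ and equal to $1$ on $[-1,1]^2$. For $h$ supported in $[-1,1]$ and small in the supremum norm,
\begin{equation}
\phi_h(x,y,z)=\big(x,\;y+h(x)\chi(y,z),\;z\big)
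\end{equation}
extends by the identity to a diffeomorphism of $\Sigma$. It maps $\mathcal B_1$ into $\mathcal B_2$ and replaces $f$ by $f+h$.

For (a) with $r=s$ we use a classical argument from linear spaces \cite{sudakov}. The distribution of $f$ on $\mathcal B_2$ is a finite measure on the Polish space $C^r[-3,3]$, so it is carried by a $\sigma$-compact set $K$. The functions supported in $[-1,1]$ form a closed infinite-dimensional subspace, in which compact sets are nowhere dense. By Baire's theorem this subspace contains a small $h$ outside the $\sigma$-compact set $K-K$. Then $\phi_h$ maps $\{\gamma\in\mathcal B_1:f\in K\}$, which has positive measure, into the null set $\{\gamma\in\mathcal B_2:f\notin K\}$. This contradicts \eqref{e:null}.

For (b), choose the interior points above to be analytic points of the edges, and require $f$ and $g$ to be analytic in the definition of $\mathcal B_1$. This is a Borel condition, as it is a countable union of Cauchy bounds. Take $\chi$ and $h\neq0$ piecewise polynomial of class $C^m$, so that $\phi_{th}$ is semianalytic for small $t>0$. Since $(t-t')h$ is not analytic for $t\neq t'$, the sets $\phi_{th}\mathcal B_1$ are pairwise disjoint. By \eqref{e:null} we obtain uncountably many disjoint sets of positive measure, which is impossible.
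\end{proof}

In particular, a measure on piecewise analytic graphs built from structures on $\Sigma$, as suggested in \cite{bpv}, always breaks covariance. The representations of the geometry defined by $\mu$ and $\phi_*\mu$ are inequivalent for some $\phi$ supported in a single chart.

\section{Integral Hilbert structure}

\subsection{The construction}

Fix an integer $k\geq1$. We construct the measure first for curves in $\R^3$, then for arcs in $\Sigma$, and finally for graphs.

\medskip\noindent\emph{Curves in $\R^3$.}
One might try to take the $k$-th derivative of the curve to be a Brownian motion. Its quadratic variation would then reveal the Euclidean metric, and a general diffeomorphism would produce a singular measure. We avoid this by measuring the noise in a frame that is itself random.

Let $B$ and $W$ be independent standard Brownian motions in $\R^3$ and in the $3\times3$ matrices. On $Z=(\R^3)^{k+1}\times GL(3,\R)$, with points $z=(x_0,\dots,x_k,A)$, consider the It\^o system
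\begin{equation}\label{e:sde}
\rd x_j=x_{j+1}\,\rd t\quad(j<k),\qquad \rd x_k=A\,\rd B,\qquad \rd A=A\,\rd W,\qquad 0\leq t\leq1 .
\end{equation}
It is linear, so it has a unique strong solution. The matrix $A$ stays invertible: if $\rd A'=(-\rd W+\rd t)A'$ and $A'(0)=A(0)^{-1}$, It\^o's formula gives $\rd(AA')=0$. Let $z(0)$ be independent of the noise, with a positive density on $Z$. We denote by $P$ the law of the curve $c=x_0$ in $\mathcal C=C^k([0,1],\R^3)$. Its class does not depend on the initial density.

\begin{lemma}\label{l:chart}
(a) Let $\phi:O\to O'$ be a $C^{k+1}$ diffeomorphism between open subsets of $\R^3$. Then $c\mapsto\phi\circ c$ takes $P$, restricted to curves in $O$, to a measure equivalent to $P$, restricted to curves in $O'$.

(b) $P$ is quasi-invariant under $c\mapsto c+h$ for every $h\in C^{k+1}([0,1],\R^3)$.
\end{lemma}

\begin{proof}
(a) Let $Z_O$ be the part of $Z$ with $x_0\in O$. Lift $\phi$ to $\Phi(z)=(y_0,\dots,y_k,\tilde A)$, where $y_j$ is the chain rule expression for $(\phi\circ c)^{(j)}$ and $\tilde A=D\phi(x_0)A$. The map $\Phi:Z_O\to Z_{O'}$ is a $C^1$ diffeomorphism, and
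\[
y_k=D\phi(x_0)\,x_k+p(x_0,\dots,x_{k-1})
\]
with $p$ of class $C^1$.

Along a solution of \eqref{e:sde}, the variables $x_0,\dots,x_{k-1}$ are $C^1$ in $t$. Hence so are $D=D\phi(x_0)$ and $p$, and their time derivatives $\dot D$ and $\dot p$ are continuous functions of $z$. It\^o's product rule has no second order term here. It gives $\rd y_j=y_{j+1}\rd t$ for $j<k$, and
\begin{equation}\label{e:drift}
\rd y_k=\tilde A\,\big[\rd B+\tilde A^{-1}(\dot Dx_k+\dot p)\,\rd t\big],\qquad
\rd\tilde A=\tilde A\,\big[\rd W+\tilde A^{-1}\dot DA\,\rd t\big].
\end{equation}
Thus $\Phi(z)$ solves the same system \eqref{e:sde}, with the noise $\beta=(B,W)$ replaced by $\beta+\int\theta(z)\,\rd t$ for a continuous function $\theta$ on $Z_O$.

Let $\mathcal N$ be a $P$-null Borel set of curves in $O'$. Since $\Phi^{-1}$ preserves Lebesgue null sets, for almost every $z_0\in Z_O$ the solution starting at $\Phi(z_0)$ gives probability zero to $\mathcal N$. Fix such a $z_0$ and a compact set $K\subset Z_O$ containing it. Let $\theta_K$ be a bounded continuous function on $Z$ that equals $\theta$ on $K$.

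By Girsanov's theorem \cite{ks}, $\beta'=\beta+\int\theta_K(z)\,\rd t$ is a Brownian motion for an equivalent probability. Let $z'$ be the solution driven by $\beta'$ and starting at $\Phi(z_0)$. The event $x_0'\in\mathcal N$ has probability zero for the new probability, hence also for the original one. By pathwise uniqueness, $z'=\Phi(z)$ until $z$ leaves $K$. So the event that $z$ stays in $K$ and $\phi\circ c\in\mathcal N$ has probability zero. Exhausting $Z_O$ by compact sets and integrating over $z_0$ proves absolute continuity. The same argument for $\phi^{-1}$ gives equivalence.

(b) Repeat the argument with $y_j=x_j+h^{(j)}(t)$, $\tilde A=A$ and $\theta=(A^{-1}h^{(k+1)}(t),0)$.
\end{proof}

We will use the following consequence of Fubini's theorem. Let a finite measure $m$ on a separable Banach space be quasi-invariant under translations by a finite-dimensional subspace $L$. Then, for a Borel set $\mathcal N$,
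\begin{equation}\label{e:fub}
m(\mathcal N)=0\iff \{u\in L:\xi+u\in\mathcal N\}\ \text{is Lebesgue null for $m$-almost every }\xi .
\end{equation}
Indeed, both sides say that $\int_Lm(\mathcal N-u)\,\rd u=0$.

Let $a$ and $b$ be the outgoing $k$-jets of a curve at its two ends, that is, the jets at $t=0$ of $c(t)$ and $c(1-t)$. Write $c=\eta_{a,b}+\xi$, where $\eta_{a,b}$ is the polynomial of degree at most $2k+1$ with these jets. Then $\xi$ lies in the subspace $\mathcal C_0$ of curves whose $k$-jets vanish at both ends. Let $\rho$ be the law of $\xi$. Lemma~\ref{l:chart}(b) and \eqref{e:fub}, with $L$ the space of these polynomials, give
\begin{equation}\label{e:prod}
P\sim\rd a\,\rd b\,\rd\rho(\xi).
\end{equation}
Moreover, $\rho$ is quasi-invariant under translations by $\mathcal C_0\cap C^{k+1}$. This subspace is dense in $\mathcal C_0$, so the support of $\rho$ is all of $\mathcal C_0$.

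\medskip\noindent\emph{Arcs in $\Sigma$.}
Every arc lies in a smooth chart, obtained by thickening it to a $C^1$ tube and smoothing the tube. The arcs in a given chart form an open subset of the second countable space of $C^k$ arcs. So there is a sequence of charts $U_n$ such that each arc lies in one of them.

From now on $a$ and $b$ are $k$-jets with non-zero velocity at distinct points of $\Sigma$. In the chart $U_n$, let $\lambda_n^{a,b}$ be the law of $\eta_{a,b}+\xi$, restricted to the arcs in $U_n$. It is zero unless both base points lie in $U_n$. Define the probability measure
\begin{equation}
\lambda^{a,b}={\rm const}(a,b)\sum_n2^{-n}\lambda_n^{a,b}.
\end{equation}
The sum is not zero, because some arc joins $a$ to $b$ and $\rho$ has full support.

\begin{lemma}\label{l:arc}
For every $(a,b)$, the measure $\lambda^{a,b}$ has the following properties.
\begin{enumerate}
\item[(i)] The interior of the arc almost surely misses any given $C^1$ curve and is transverse to any given $C^1$ surface.
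\item[(ii)] For $0<t<t'<1$, the pair $(c(t),c(t'))$ has an absolutely continuous law.
\end{enumerate}
Furthermore, the following holds for Lebesgue almost every $(a,b)$.
\begin{enumerate}
\item[(iii)] Given a $C^{k+1}$ diffeomorphism $\phi$ of $\Sigma$, we have $\phi_*\lambda^{a,b}\sim\lambda^{\phi a,\phi b}$. Given another choice of the charts, the class of $\lambda^{a,b}$ is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work in one chart, and let $\chi\in C_c^\infty(0,1)$ equal $1$ on $[\delta,1-\delta]$. Consider the curves $c+u\chi$ with $u\in\R^3$, and the $C^1$ map $(t,x)\mapsto x-c(t)$, where $t\in[\delta,1-\delta]$ and $x$ runs over the given curve or surface. In the case of a curve, the bad values of $u$ lie in the image of this map, whose domain has dimension two. In the case of a surface they are its critical values, and its domain has dimension three. They form a null set in both cases, in the second by Sard's theorem. Apply \eqref{e:fub} and let $\delta\to0$.

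(ii) Apply \eqref{e:fub} to the translations $u\chi+u'\chi'$, where $\chi$ and $\chi'$ are disjoint bumps at $t$ and $t'$.

(iii) Put $\lambda=\int\lambda^{a,b}\,\rd a\,\rd b$, with $\rd a\,\rd b$ a finite smooth positive measure. By \eqref{e:prod}, $\lambda$ is equivalent to a sum of copies of $P$, one on the arcs of each chart $U_n$. By Lemma~\ref{l:chart}(a), the restriction of $\lambda$ to the arcs in \emph{any} $C^{k+1}$ chart is equivalent to the copy of $P$ in that chart. Hence the class of $\lambda$ is independent of the $U_n$, and $\phi_*\lambda\sim\lambda$. The $\lambda^{a,b}$ are the conditional measures of $\lambda$ given the end jets, and equivalent measures have equivalent conditional measures almost everywhere.
\end{proof}

\noindent\emph{Graphs.}
For a type $\tau$, let $J_\tau$ be the set of all ways of assigning a $k$-jet with non-zero velocity to each half-edge, subject to two conditions. Two jets have the same base point exactly when their half-edges share a vertex, and the signs of the determinants are those of $\tau$.

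In oriented charts around the vertices, $J_\tau$ is the product of an open set of positions and a semialgebraic set $J_v$ for each vertex $v$. Let $\sigma_\tau$ be a probability measure equivalent to the Hausdorff measure of $J_\tau$ in its own dimension. Locally its class is the product of Lebesgue measure on the positions and Lebesgue measure on the top-dimensional strata of each $J_v$. If no sign vanishes, the $J_v$ are open sets.

A $C^{k+1}$ diffeomorphism acts on $k$-jets by a $C^1$ diffeomorphism. It therefore preserves the class of $\sigma_\tau$, or maps it to that of the mirror type if it reverses the orientation.

The end jets $(a_e,b_e)$ of each edge $e$ have an absolutely continuous law under $\sigma_\tau$, even if the type is degenerate. To see this, consider the Lie group of $k$-jets of orientation preserving local diffeomorphisms that fix $v$. It preserves $J_v$ with its measure class, and it acts transitively on the jets of a single half-edge. The law of that jet is thus a quasi-invariant measure on a homogeneous space, and so belongs to the Lebesgue class. The two ends of $e$ lie at different vertices, and the claim follows from the product structure.

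Now draw the jets from $\sigma_\tau$, and join them by independent arcs with laws $\lambda^{a_e,b_e}$. By Lemma~\ref{l:arc}(i), the interior of each arc almost surely misses the other arcs. The result is therefore a graph of type $\tau$. Forget the parametrizations, call the law of the graph $\mu_\tau$, and set
\begin{equation}\label{e:mu}
\mu=\sum_\tau w_\tau\,\mu_\tau,\qquad w_\tau>0,\quad\sum_\tau w_\tau=1,
\end{equation}
where the sum includes the empty graph. Bivalent vertices are almost surely kinks, so no state is counted twice. From now on $\bar\Hil$ denotes the space \eqref{e:int} for this measure. We give the group $\Diff^{k+1}(\Sigma)$ its compact-open $C^{k+1}$ topology.

\begin{theorem}\label{t:main}
(a) The class of $\mu$ is independent of the charts, densities and weights chosen above, and it is invariant under $\Diff^{k+1}(\Sigma)$. Every type, and every $C^k$ neighborhood of every graph, has positive measure.

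(b) The formula
\begin{equation}\label{e:U}
[U(\phi)\Psi](\gamma)=\Big(\frac{\rd\phi_*\mu}{\rd\mu}(\gamma)\Big)^{1/2}\,u_\phi\Psi(\phi^{-1}\gamma)
\end{equation}
defines a faithful, strongly continuous unitary representation of $\Diff^{k+1}(\Sigma)$ on the separable space $\bar\Hil$, and it satisfies \eqref{e:impl}.

(c) For each smooth compactly supported vector field $Y$ there is a self-adjoint operator $\hat D[Y]$ with $U(\exp tY)=e^{-it\hat D[Y]}$. For smooth $\phi$ one has $U(\phi)\hat D[Y]U(\phi)^{-1}=\hat D[\phi_*Y]$.
\end{theorem}

\begin{proof}
(a) Each pair $(a_e,b_e)$ has an absolutely continuous law. Hence, for $\sigma_\tau$-almost all jets, Lemma~\ref{l:arc}(iii) applies to all edges at once. Finite products of equivalent measures are equivalent, and the class of $\sigma_\tau$ is covariant. This gives both independence and invariance.

Every type has positive measure by \eqref{e:mu}. Near a given parametrized graph, choose one chart $U_n$ for each edge and use the vertex jets and the curves $\xi_e\in\mathcal C_0$ as coordinates. The types with no vanishing sign cover almost all jets and carry the Lebesgue class, and $\rho$ has full support. So every neighborhood has positive measure.

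(b) Unitarity, the group law and \eqref{e:impl} follow from a change of variables. If $\phi$ is not the identity, some ball $O$ is disjoint from $\phi O$. The loops inside $O$ have positive measure, so $\Pi(O)\neq\Pi(\phi O)$ and $U(\phi)\neq1$.

To prove continuity, take refining finite partitions that generate the Borel sets of $\Gamma_k$. By martingale convergence, the derivative in \eqref{e:U} is almost everywhere the limit of $\mu(\phi^{-1}\Delta)/\mu(\Delta)$, where $\Delta$ is the cell containing $\gamma$. It therefore has a version that is jointly Borel in $(\phi,\gamma)$, and the matrix elements of $U(\phi)$ are Borel in $\phi$. Both $\Diff^{k+1}(\Sigma)$ and the unitary group of the separable space $\bar\Hil$ are Polish groups. A Borel homomorphism between Polish groups is continuous \cite[Theorem 9.10]{kechris}.

(c) This follows from Stone's theorem and $\phi\circ\exp(tY)\circ\phi^{-1}=\exp(t\phi_*Y)$.
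\end{proof}

The last identity in (c) is the integrated form of the algebra of diffeomorphism constraints, and it holds with no anomaly.

\subsection{Spectra of graph preserving operators}

Let $S$ be a compact embedded $C^1$ surface, possibly with $C^1$ boundary. Suppose that $\gamma$ meets $S$ only transversally, at interior points of $S$ and of the edges, and let $n_e$ be the number of such points on $e$. The area operator \cite{rs,area} then acts on spin networks as
\begin{equation}\label{e:area}
\widehat{\rm Ar}(S)=a_0\sum_en_e\sqrt{j_e(j_e+1)},
\end{equation}
where $a_0$ is $8\pi\ell_{\rm Pl}^2$ times the Immirzi parameter.

We call a family of self-adjoint operators $\hat F_\gamma$ on $\Hil_\gamma$ \emph{combinatorial} if $\hat F_\gamma=\hat F_\tau(x)$ depends only on the type $\tau$ and the vertex positions $x$, is compatible with relabelling, and is continuous in $x$ in the strong resolvent sense. One example is the volume \cite{volume} smeared with a continuous function, $\sum_vN(x_v)\hat V_v$. Another is any self-adjoint graph preserving Hamiltonian built from the volume and from holonomies along combinatorially chosen loops of the graph, as in \cite{aqg}.

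\begin{theorem}\label{t:spec}
(a) Formula \eqref{e:area} applies to $\mu$-almost every graph. It defines a self-adjoint operator on $\bar\Hil$ with $U(\phi)\widehat{\rm Ar}(S)U(\phi)^{-1}=\widehat{\rm Ar}(\phi S)$. Its spectrum is contained in the discrete set of finite sums $a_0\sum_i\sqrt{j_i(j_i+1)}$, $j_i\in\frac12\mathbb N$. If $S$ is a disc, every such sum is an eigenvalue.

(b) For a combinatorial family, $\bar F=\int^\oplus\hat F_\gamma\,\rd\mu$ is self-adjoint and has the same spectrum as $\hat F=\bigoplus\hat F_\gamma$ on the non-separable space \eqref{e:disc}. If $\hat F_\tau$ does not depend on $x$, the two operators also have the same eigenvalues, and $\bar F$ commutes with $U(\phi)$ for orientation preserving $\phi$.
\end{theorem}

\begin{proof}
(a) The vertices almost surely miss $S$. By Lemma~\ref{l:arc}(i) the edges almost surely miss $\partial S$ and are transverse to $S$. By compactness the $n_e$ are then finite. So \eqref{e:area} is a real multiplication operator, and its covariance follows from \eqref{e:U}.

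Given $j_1,\dots,j_n$ and a disc $S$, take $n$ small disjoint loops that link $\partial S$, each crossing $S$ once and transversally. All nearby graphs have the same crossing numbers, and they form a set of positive measure by Theorem~\ref{t:main}(a). Putting spin $j_i$ on the $i$-th loop gives an eigenvector.

(b) We use \cite[Theorem XIII.85]{reed}. The operator $\bar F$ is self-adjoint. A number $E$ lies in its spectrum exactly when, for each open interval $I\ni E$, the graphs with $\Sp\hat F_\gamma\cap I\neq\emptyset$ have positive measure. It is an eigenvalue exactly when it is an eigenvalue of $\hat F_\gamma$ on a set of positive measure.

By strong resolvent continuity, the set of $x$ with $\Sp\hat F_\tau(x)\cap I\neq\emptyset$ is open \cite[Theorem VIII.24]{reed}. Under $\mu_\tau$ the positions have the Lebesgue class, so this set has positive measure if it is not empty. Therefore
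\begin{equation}
\Sp\bar F=\overline{\bigcup_{\tau,x}\Sp\hat F_\tau(x)} .
\end{equation}
Each pair $(\tau,x)$ is realized in $\Gamma_\omega$: start the edges along distinct parabolas with the required tangents, and complete them in general position. So the right side is also $\Sp\hat F$. The remaining claims follow because every type has positive measure and orientation preserving maps preserve types.
\end{proof}

Part (b) is the counterpart in full LQG of the preservation of the energy bands found in \cite{bpv}.

\subsection{Graph changing Hamiltonians}

Thiemann's regulated Euclidean constraint \cite{qsd} attaches arcs to pairs of edges near a vertex, and it does not act at the planar trivalent vertices that it creates. Following \cite{bpv}, we label a sector by a fixed \emph{core} $\gamma$. We now construct the measure on the arcs attached to it.

Let $\lambda^{x,y}$ be the average of $\lambda^{a,b}$ over the jets at $x$ and at $y$, taken with smooth positive densities. Given a non-empty core, draw $x$ and $y$ independently from the normalized length measure on $|\gamma|$, for any auxiliary metric. Then draw an arc from $\lambda^{x,y}$, and call the law of its image $\nu_\gamma$. On finite sets $\alpha$ of such arcs we use the measure $\rd\alpha=\sum_{n\geq0}\nu_\gamma^{\otimes n}/n!$, which satisfies
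\begin{equation}\label{e:mecke}
\int\sum_{c\in\alpha}G(\alpha\setminus c,c)\,\rd\alpha=\iint G(\alpha,c)\,\rd\nu_\gamma(c)\,\rd\alpha .
\end{equation}
The empty core carries no arcs. By Lemma~\ref{l:arc}(i), the arcs are almost surely disjoint and meet $\gamma$ only at their ends. There they form planar trivalent vertices.

Let $\Kil_{\gamma,\alpha}$ be spanned by the gauge invariant spin networks on $\gamma\cup\alpha$ with non-zero spins on the arcs of $\alpha$. Segments of the core may carry spin zero. We define the separable space
\begin{equation}
\bar\Kil=\int^\oplus\!\rd\mu(\gamma)\int^\oplus\!\rd\alpha\;\Kil_{\gamma,\alpha}.
\end{equation}

A \emph{corner} $q$ is a pair of half-edges at a vertex $v_q$ of the core. An arc $c$ is \emph{innermost} at $q$ if it joins the two segments of $\gamma\cup\alpha$ that leave $v_q$ along these half-edges. The regulated constraint has the form $\sum_qN(v_q)h_q$, where $N$ is a bounded continuous lapse and
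\[
h_q:\Kil_{\gamma,\alpha}\to\Kil_{\gamma,\alpha\cup c}
\]
adds an innermost arc of spin $1/2$. The maps $h_q$ change spins by bounded amounts, and they depend only on the combinatorics and the signs of determinants. These are the only properties we use.

An ordinary regularization selects one arc $c$. We select a wave function of arcs instead. A \emph{regulator} is a measurable family of unit vectors $f_q(\gamma,\alpha;\cdot)\in L^2(\nu_\gamma)$ supported on the innermost arcs at $q$. It defines
\begin{subequations}\label{e:C}
\begin{align}
[\hat C\Psi](\gamma,\alpha)&=\sum_{c\in\alpha}\sum_qN(v_q)\,f_q(\gamma,\alpha\setminus c;c)\,h_q\Psi(\gamma,\alpha\setminus c),\\
[\hat C^\dagger\Psi](\gamma,\alpha)&=\sum_qN(v_q)\int\overline{f_q(\gamma,\alpha;c)}\,h_q^\dagger\Psi(\gamma,\alpha\cup c)\,\rd\nu_\gamma(c).
\end{align}
\end{subequations}
We take as domain the dense space $\mathcal D$ of vectors with bounded spins and a bounded number of edges and arcs.

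To compare this with the ordinary operator, say that a point has \emph{level} $n\geq1$ on a half-edge if its distance from the vertex along the edge, as a fraction of the length of the edge, lies in $[2^{-n-1},2^{-n})$. Let $R_{q,n}$ be the set of arcs with one end at level $n$ on each half-edge of $q$. These sets are disjoint and have positive $\nu_\gamma$-measure. Let $n_q(\alpha)$ be one more than the highest level of an end of $\alpha$ on either half-edge of $q$, or $1$ if there is no such end. All arcs in $R_{q,n_q(\alpha)}$ are innermost at $q$.

A \emph{pattern} $w$ is a finite set of pairs $(q,n)$ in which two pairs with the same $n$ never share a half-edge. If $\alpha$ consists of one arc from $R_{q,n}$ for each $(q,n)\in w$, the combinatorics of $\gamma\cup\alpha$ and the numbers $n_q(\alpha)$ depend only on $w$. We then write $\Kil_{\gamma,w}$ and $n_q(w)$. Fixing one arc in each $R_{q,n}$, all disjoint, gives an ordinary regularization. Its operator $\hat C_0$ acts on $\Kil^0_\gamma=\bigoplus_w\Kil_{\gamma,w}$, and its term $h_q$ adds the pair $(q,n_q(w))$ to $w$.

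\begin{theorem}\label{t:change}
(a) $\Diff^{k+1}(\Sigma)$ has a strongly continuous unitary representation $U$ on $\bar\Kil$, of the form \eqref{e:U}.

(b) For every regulator, $\hat C$ and $\hat C^\dagger$ preserve $\mathcal D$ and are adjoint to each other there, and $\hat C+\hat C^\dagger$ has self-adjoint extensions. For orientation preserving $\phi$,
\[
U(\phi)\,\hat C[N,f]\,U(\phi)^{-1}=\hat C[N\circ\phi^{-1},f^\phi],
\]
where $f^\phi$ is again a regulator.

(c) There are a regulator and an isometry $\mathcal V:\int^\oplus\Kil_\gamma^0\,\rd\mu\to\bar\Kil$ such that $\hat C\mathcal V=\mathcal V\hat C_0$ and $\hat C^\dagger\mathcal V=\mathcal V\hat C_0^\dagger$ on vectors with bounded spins and a bounded number of edges and arcs.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{l:arc}(iii), $\phi_*\lambda^{x,y}\sim\lambda^{\phi x,\phi y}$ outside a Lebesgue null set of pairs $(x,y)$. When the core is drawn from $\mu$, the pair of attachment points has an absolutely continuous law. This follows from Lemma~\ref{l:arc}(ii) and the independence of different edges given their jets. So for almost every core the attachment points almost surely avoid that null set.

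The class of the length measure is also covariant. Hence $\phi_*\nu_\gamma\sim\nu_{\phi\gamma}$ for almost every $\gamma$; let $r_\gamma$ be the density. The measure $\rd\mu\,\rd\alpha$ is then quasi-invariant. Its derivative at $(\phi\gamma,\phi\alpha)$ is that of $\mu$ multiplied by $\prod_{c\in\alpha}r_\gamma(\phi c)$. Continuity follows as in Theorem~\ref{t:main}(b).

(b) When the spins and the numbers of edges and arcs are bounded, only finitely many finite matrices $h_q$ occur. The Cauchy--Schwarz inequality, \eqref{e:mecke} and $\|f_q\|=1$ show that the operators \eqref{e:C} map $\mathcal D$ into itself. Equation \eqref{e:mecke} also shows that they are adjoint to each other on $\mathcal D$.

The unitary $(-1)^{\#\alpha}$ preserves $\mathcal D$ and anticommutes with the symmetric operator $\hat C+\hat C^\dagger$. It therefore exchanges the two deficiency spaces, so self-adjoint extensions exist. Covariance follows from the product form of the derivative in (a), with
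\[
f^\phi_{\phi q}(\phi\gamma,\phi\alpha;\phi c)=r_\gamma(\phi c)^{1/2}f_q(\gamma,\alpha;c).
\]

(c) Let $f_{q,n}$ be the normalized indicator function of $R_{q,n}$, and take the regulator $f_q(\gamma,\alpha;\cdot)=f_{q,n_q(\alpha)}$. If $\alpha=\{c_i\}_{i\in w}$ with $c_i\in R_i$ for some pattern $w$, put
\[
[\mathcal V\psi](\gamma,\alpha)=\Big(\prod_{i\in w}f_i(c_i)\Big)\psi_w(\gamma),
\]
and put $[\mathcal V\psi](\gamma,\alpha)=0$ otherwise. The $R_i$ are disjoint, so different patterns have disjoint supports, and on each of them $\rd\alpha$ is the product measure. Thus $\mathcal V$ is an isometry.

In $\hat C\mathcal V\psi$, the term $h_q$ adds the pair $i=(q,n_q(w))$ to $w$ and supplies the missing factor $f_i$. This gives $\mathcal V\hat C_0\psi$. In $\hat C^\dagger\mathcal V\psi$, a term contributes only when $\alpha$ has a pattern $w$ and $c\in R_i$ with $i=(q,n_q(w))$. The integral over $c$ is then $\int|f_i|^2\rd\nu_\gamma=1$, which gives $\mathcal V\hat C_0^\dagger\psi$.
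\end{proof}

By (c), all matrix elements of products of the ordinary regulated constraint and its adjoint are reproduced, core by core. The proof is unchanged if each $R_{q,n}$ is replaced by a measurable subset of positive measure, for instance to impose a routing of the arcs.

\subsection{Comparison with previous constructions}

The space $\bar\Hil$ keeps the embeddings of the graphs and the moduli of their vertices, in contrast with \cite{zapata,fairbairn,aqg,coarse}. The gauge group is not enlarged beyond differentiable maps. For $k=1$ it contains all smooth diffeomorphisms and all semianalytic ones of class $C^2$. In contrast with \cite{fock}, the states are still spin networks and the area is still discrete. In particular, a discrete area spectrum and a unitary action of the spatial diffeomorphisms do not force non-separability.

There is no conflict with the uniqueness theorems \cite{lost,fleischhack}, because we do not represent the full holonomy-flux algebra. The holonomy along a path fixed in advance would create graphs containing that path, and these form a null set. What acts on $\bar\Hil$ are the gauge invariant graph preserving operators, which is the setting proposed in \cite{bpv}. For a similar reason, the area eigenvalues that require a vertex to lie on a prescribed surface are absent.

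The probabilistic ideas also have predecessors. Shavgulidze \cite{shav78,shav88} constructed measures on diffeomorphism groups of finite smoothness that are quasi-invariant under sufficiently smoother diffeomorphisms. The principle of dividing the highest derivative by a Jacobian, so that a diffeomorphism acts by a lower order shift, is his. The equation for $A$ in \eqref{e:drift} is the familiar quasi-invariance of Brownian motion on a Lie group under multiplication by smooth paths \cite{ahk}. The need for quasi-invariant measures on filaments is stressed in \cite{goldin}, which also points to an approach by Shavgulidze.

Applying one of his random diffeomorphisms to a fixed graph would already give a quasi-invariant measure on a single orbit, for sufficiently smooth $\phi$. The system \eqref{e:sde} gives more. It loses one derivative, which is the least allowed by Theorem~\ref{t:sharp}. It also yields a chart independent class and allows arcs to be attached at prescribed points, as required in Theorem~\ref{t:change}.

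\section{Generalizations and outlook}

Nothing in Theorems~\ref{t:sharp} and \ref{t:main} is specific to $SU(2)$. They apply to any non-trivial compact connected gauge group, and the fibers may be enlarged by separable spaces of matter states at the vertices.

The measure also gives a separable space at the diffeomorphism invariant level. Consider the square integrable sections that satisfy $\Psi(\phi\gamma)=u_\phi\Psi(\gamma)$ for all graphs $\gamma$ and all orientation preserving $C^k$ diffeomorphisms $\phi$. The set on which a sequence of such sections converges is invariant, so they form a closed, and hence separable, subspace of $\bar\Hil$. Their norm is an integral over diffeomorphism classes with respect to the image of $\mu$. The position independent operators of Theorem~\ref{t:spec}(b) act on this space. The moduli of \cite{grot} are integrated over and are not removed. At a generic five-valent vertex, for example, the two projective invariants of the tangent directions define a submersion on the jets, so they acquire the Lebesgue class. These sections transform as functions and not as half-densities, and we do not claim that they arise by group averaging of $U$.

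Some questions remain open. The measure class is independent of background structures, but we do not claim that it is the only invariant class. We have obtained the algebra of the $\hat D[Y]$ in integrated form, without constructing a common invariant domain for their commutators. Finally, the graph changing constraint of Theorem~\ref{t:change} still carries its regulator. Since $\hat C$ and $\hat D$ now act on the same separable space, it becomes possible to ask there whether the regulator can be removed so that the commutator of two Hamiltonian constraints closes on the diffeomorphism constraint.

\begin{thebibliography}{99}

\bibitem{thiemann} T. Thiemann, \emph{Modern Canonical Quantum General Relativity} (Cambridge University Press, 2007).
\bibitem{status} A. Ashtekar and J. Lewandowski, Class. Quantum Grav. \textbf{21}, R53 (2004).
\bibitem{grot} N. Grot and C. Rovelli, J. Math. Phys. \textbf{37}, 3014 (1996).
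\bibitem{zapata} J. A. Zapata, Gen. Relativ. Gravit. \textbf{30}, 1229 (1998).
\bibitem{fairbairn} W. Fairbairn and C. Rovelli, J. Math. Phys. \textbf{45}, 2802 (2004).
\bibitem{qsd8} T. Thiemann, \emph{Quantum spin dynamics VIII. The master constraint}, arXiv:gr-qc/0510011.
\bibitem{aqg} K. Giesel and T. Thiemann, Class. Quantum Grav. \textbf{24}, 2465 (2007); \textbf{27}, 175009 (2010).
\bibitem{coarse} M. Assanioussi and M. Zei{\ss}, \emph{Coarse-grained models for loop quantum gravity and their renormalization}, arXiv:2608.31152.
\bibitem{fock} T. Thiemann, \emph{Non-perturbative, background independent canonical quantum gravity in Fock representations}, arXiv:2606.28788.
\bibitem{bpv} J. F. Barbero G., T. Paw{\l}owski and E. J. S. Villase\~nor, \emph{Separable Hilbert space for loop quantization}, arXiv:1403.2974.
\bibitem{kp} A. Kreienbuehl and T. Paw{\l}owski, \emph{Singularity resolution from polymer quantum matter}, arXiv:1302.6566.
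\bibitem{paw} T. Paw{\l}owski, \emph{Observations on interfacing loop quantum gravity with cosmology}, arXiv:1411.0323.
\bibitem{kozicki} J. Kozicki and T. Paw{\l}owski, \emph{Integral Hilbert spaces and the dynamics of loop quantum cosmos}, arXiv:2608.02798.
\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory} (Springer, 1995).
\bibitem{sudakov} V. N. Sudakov, Dokl. Akad. Nauk SSSR \textbf{127}, 524 (1959).
\bibitem{ks} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. (Springer, 1991), Secs. 3.5 and 5.2.
\bibitem{rs} C. Rovelli and L. Smolin, Nucl. Phys. B \textbf{442}, 593 (1995).
\bibitem{area} A. Ashtekar and J. Lewandowski, Class. Quantum Grav. \textbf{14}, A55 (1997).
\bibitem{volume} A. Ashtekar and J. Lewandowski, Adv. Theor. Math. Phys. \textbf{1}, 388 (1998).
\bibitem{reed} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and IV (Academic Press, 1980 and 1978).
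\bibitem{qsd} T. Thiemann, Class. Quantum Grav. \textbf{15}, 839 (1998).
\bibitem{lost} J. Lewandowski, A. Oko{\l}\'ow, H. Sahlmann and T. Thiemann, Commun. Math. Phys. \textbf{267}, 703 (2006).
\bibitem{fleischhack} C. Fleischhack, \emph{Representations of the Weyl algebra in quantum geometry}, arXiv:math-ph/0407006.
\bibitem{shav78} E. T. Shavgulidze, Funct. Anal. Appl. \textbf{12}, 203 (1978).
\bibitem{shav88} E. T. Shavgulidze, Dokl. Akad. Nauk SSSR \textbf{303}, 811 (1988); Proc. Steklov Inst. Math. \textbf{217}, 181 (1997).
\bibitem{ahk} S. Albeverio and R. H{\o}egh-Krohn, Compositio Math. \textbf{36}, 37 (1978).
\bibitem{goldin} G. A. Goldin, U. Moschella and T. Sakuraba, \emph{Self-similar random processes and infinite-dimensional configuration spaces}, arXiv:math-ph/0403004.

\end{thebibliography}

\end{document}
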